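\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\title{The Non-Rotating States of Spinning Particles and the Spin-Statistics Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santamato and De Martini have proposed to derive the Spin-Statistics Connection (SSC) from the one-sense rotation of a frame attached to each particle. We show by an explicit solution that this constraint is not sufficient, and we replace it by a condition which is necessary and sufficient: a subsystem that can have zero angular momentum can have it in every configuration. The equivalence is proved for any number of particles, any spins and any mixture of species. It excludes parastatistics and uses neither antiparticles nor quantum fields. Violations of the SSC are separated from it by a gap, which we compute for every Young diagram: for even $n$, realizing all amplitudes of a regular ring of $n$ particles requires no angular momentum if the SSC holds, and $n\hbar/2$ otherwise, except for one parastatistics which requires $(n/2-1)\hbar$. We also show that the space of shapes of an even number of identical framed particles has fundamental group $\mathbb Z_2$, with exchange and $2\pi$ rotation both equal to its generator. The kinematical criterion extends to Minkowski space and, in its axial form, to all space dimensions above three.
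\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
``\textit{I couldn't reduce it to the freshman level. That means we don't really understand it}''. This is how Feynman is reported to have ended his attempt to explain why particles of spin $\tfrac12$ obey Fermi statistics (see Ref.~\cite{gates}). Nonrelativistic quantum mechanics admits either statistics for any spin~\cite{allen}, so that every derivation of the Spin-Statistics Connection (SSC) in this context needs an additional hypothesis [see Ref.~\cite{duck} for a review]. The topological proofs use solitons~\cite{finkelstein}, or antiparticles and pair creation~\cite{balachandran}. The sign obtained from the transported spin basis of Berry and Robbins depends on the construction of the basis~\cite{berry}. Kuckert gave a necessary and sufficient condition in terms of one- and two-particle angular momenta~\cite{kuckert}, which Kuckert and Mund extended to many particles in the plane~\cite{mund}. Closest to our approach, Anastopoulos obtained the SSC by postulating that the exchange of two particles is implemented along the orbits of their symmetry group~\cite{anastopoulos}. These criteria start from scalar statistics, while a recent exclusion of parastatistics~\cite{mekonnen} does not relate statistics to spin. Finally, Santamato and De Martini~\cite{sdm,sdm14} have argued that in their ``Weyl Integrable Quantum Mechanics'' (WIQM) the SSC follows because the frame of a particle can turn around its proper axis in one sense only. A similar rule was proposed by Jabs~\cite{jabs}.

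In the present Article we keep the framed particles of Ref.~\cite{sdm}. We find that the one-sense constraint is obeyed by bosons of spin $\tfrac12$, and we put in its place a hypothesis which mentions neither the value of the spin nor the sign of the exchange: \emph{the absence of overall rotation, when it is possible at all, forbids no configuration}. The hypothesis is suggested by relational mechanics, where an isolated system has zero angular momentum and is described by its shape alone~\cite{barbour,durr}. We prove three results. First, the hypothesis is equivalent to the SSC for every finite system of particles, with parastatistics allowed at the outset. Second, zero angular momentum can be replaced by any angular momentum below a threshold that grows with the number of particles, and we determine the threshold for every statistics. Third, for an even number of identical particles the fundamental group of the space of shapes admits just two quantizations: bosons of integer spin and fermions of half-integer spin.

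Some ingredients are well known. That a half turn exchanges two suitably oriented particles is the basis of the arguments of Broyles and Bacry~\cite{broyles}; by itself it only constrains the wave function at special configurations. Its version for regular polygons explains the ``magic'' angular momenta of quantum dots~\cite{magic}. Constraints of the same kind are used to quantize skyrmions modeled as framed point particles, the statistics being given~\cite{gillard}. What we have not found in the literature is the converse statement that Pauli's assignment, and no other, is free of such obstructions at \emph{all} configurations of \emph{all} mixtures, nor the second and third results above.

In Sec.~\ref{sec:one} we describe the single particle; in Sec.~\ref{sec:SSC} we give the counterexample and prove the equivalence; in Sec.~\ref{sec:gap} we derive the threshold, the topology of the space of shapes, and the extensions; in Sec.~\ref{sec:concl} we conclude.

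\section{The single particle and its frame}\label{sec:one}
The particle has a position $\bm r$ and a frame with Euler angles $\alpha,\beta,\gamma$. Its configuration space is $\mathbb R^3\times\SO(3)$. To treat all spins together we use the double cover, with points $x=(\bm r,u)$, where
\begin{equation}
 u=e^{-i\alpha\sigma_z/2}e^{-i\beta\sigma_y/2}e^{-i\gamma\sigma_z/2}\in\SU(2).
\end{equation}
This cover is itself a group, the group $G=\mathbb R^3\rtimes\SU(2)$ of rigid motions. The motion $h=(\bm b,v)$ acts on the particle by left multiplication,
\begin{equation}\label{eq:action}
 hx=(\bm b+R(v)\bm r,\;vu),
\end{equation}
where $R(v)$ is the rotation defined by $v$. In particular, $hx=h'x$ implies $h=h'$. We write $h(\theta)=(\bm 0,e^{-i\theta\sigma_z/2})$ for the rotations around the laboratory $z$-axis and $\epsilon=h(2\pi)=(\bm 0,-1)$ for the full turn, which commutes with all of $G$. If $h^2=1$, then $v^2=1$, hence $v=\pm1$, and then $2\bm b=\bm0$. Therefore
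\begin{equation}\label{eq:unique}
 h^2=1\quad\Longrightarrow\quad h=1\ \text{ or }\ h=\epsilon .
\end{equation}
This property of three-dimensional space will be essential below.

The points $x$ and $\epsilon x$ describe the same frame, and the wave function obeys
\begin{equation}\label{eq:eta}
 \Psi(\epsilon x)=\eta\,\Psi(x),\qquad \eta=(-1)^{2s}.
\end{equation}
In the WIQM, $\Psi=\sqrt\rho\,e^{iS/\hbar}$ solves the Schr\"odinger equation of a spherical top with moment of inertia $I$. The action $S$ determines the trajectories, and the Weyl curvature contains the term $\rho^{-1/2}\nabla^2\rho^{1/2}$~\cite{sdm}. The geometric description is thus defined only where $\rho\neq0$. We shall not need any other feature of the WIQM, so our results apply equally to ordinary quantum tops.

The usual spinor fields $\psi^\mu(\bm r)$ are contained in this description. Let
\begin{equation}
 \xi=\begin{pmatrix}\xi_\uparrow\\ \xi_\downarrow\end{pmatrix}
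 =\begin{pmatrix}e^{-i(\alpha+\gamma)/2}\cos\frac\beta2\\ e^{i(\alpha-\gamma)/2}\sin\frac\beta2\end{pmatrix}
\end{equation}
be the first column of $u$. The states of Ref.~\cite{sdm} are the homogeneous polynomials of degree $2s$ in the complex conjugate $\bar\xi$,
\begin{equation}\label{eq:spinor}
 \Psi(x)=\sum_{\mu=-s}^{s}\binom{2s}{s+\mu}^{1/2}\bar\xi_\uparrow^{\,s+\mu}\,\bar\xi_\downarrow^{\,s-\mu}\,\psi^\mu(\bm r).
\end{equation}
We call them spinor states. They depend on $\gamma$ through $e^{is\gamma}$, so that their ``intrinsic angular momentum'' $\partial_\gamma S$ equals $\hbar s$.

As an example, take $s>0$ and
\begin{equation}\label{eq:up}
 \Psi_\uparrow(x,t)=\bar\xi_\uparrow^{\,2s}\,\psi(\bm r,t),
\end{equation}
where $\psi$ is a free Gaussian packet, multiplied by the time-dependent phase due to the constant rotational energy. This is an exact free solution, with action $S=\hbar s(\alpha+\gamma)+S_0(\bm r,t)$. The momenta of the top are $\partial_\alpha S=I(\dot\alpha+\dot\gamma\cos\beta)$ and $\partial_\gamma S=I(\dot\gamma+\dot\alpha\cos\beta)$. Both equal $\hbar s$, so that throughout the chart $0<\beta<\pi$
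\begin{equation}\label{eq:ratchet}
 \dot\gamma=\frac{\hbar s}{I(1+\cos\beta)}>0 .
\end{equation}
The state (\ref{eq:up}) therefore obeys the one-sense constraint of Ref.~\cite{sdm}.

\section{The Spin-Statistics Connection}\label{sec:SSC}
Consider $N$ particles belonging to one or more species. Let $M$ be the set of the $x=(x_1,\dots,x_N)\in G^N$ with distinct positions. It is simply connected, because $G$ is simply connected and the coincidences have codimension three. Let $t_a$ replace $x_a$ by $\epsilon x_a$, and let $\tau_{ab}$ exchange the identical particles $a$ and $b$. These operations generate a finite group $\Gamma$, whose elements act as
\begin{equation}\label{eq:g}
 (gx)_a=\epsilon^{e_a}x_{p^{-1}(a)},\qquad e_a\in\{0,1\},
\end{equation}
with $p$ a permutation preserving the species. The action of $\Gamma$ is free and commutes with the rigid motions $hx=(hx_1,\dots,hx_N)$. The physical configuration space is $M/\Gamma$, and its fundamental group is $\Gamma$.

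In the topological approach to quantization~\cite{laidlaw,leinaas}, a \emph{sector} is a unitary representation $D$ of $\Gamma$ on a finite-dimensional space $W\ne0$. By Eq.~(\ref{eq:eta}) we have $D(t_a)=\eta_a=(-1)^{2s_a}$. A \emph{state} is a smooth function $\Psi:M\to W$ with
\begin{equation}\label{eq:sector}
 \Psi(gx)=D(g)\Psi(x),
\end{equation}
and $\rho=\|\Psi\|^2$. Bosons, fermions and paraparticles of any spin are all included. The SSC is the statement
\begin{equation}\label{eq:SSC}
 D(\tau_{ab})=\eta_a\qquad\text{for all pairs of identical particles}.
\end{equation}
Equivalently, $D$ is a multiple of the one-dimensional representation $\chi$ defined by $\chi(t_a)=\chi(\tau_{ab})=\eta_a$.

We first show that Eq.~(\ref{eq:SSC}) does not follow from the one-sense constraint. The product $\prod_a\Psi_\uparrow(x_a,t)$ solves the free $N$-particle equation. Its action
\begin{equation}
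 S=\sum_{a=1}^N\left[\hbar s(\alpha_a+\gamma_a)+S_0(\bm r_a,t)\right]
\end{equation}
is a symmetric function of the particle coordinates. Each particle has intrinsic angular momentum $\hbar s$, and $\dot\gamma_a>0$ by Eq.~(\ref{eq:ratchet}). These are the premises of Ref.~\cite{sdm}, and yet for $s=\tfrac12$ all the particles occupy the same spinor state. The argument of that paper uses an exchange path with $\Delta\gamma_a+\Delta\gamma_b=2\pi$, along which $\Psi$ is multiplied by $\eta_aD(\tau_{ab})$. A path with $\Delta\gamma_a+\Delta\gamma_b=4\pi$ also turns in one sense, and gives the factor $D(\tau_{ab})$. To require invariance along the first path is to assume Eq.~(\ref{eq:SSC}). An independent reason is needed to single out that class of paths, and rigid rotations will provide it.

Let $K$ be a closed subgroup of $G$ containing all the $h(\theta)$. We call a state \emph{non-rotating} if $\Psi(hx)=\Psi(x)$ for all $h\in K$. For $K=G$ these are the states of zero total angular momentum in the center-of-mass frame. For $K=\{h(\theta)\}$, the axial case, only $J_z=0$ is required. The choice of $K$ will not affect the result. A \emph{subsystem} is a subset $A$ of the particles. When the other particles are held fixed far away, Eq.~(\ref{eq:sector}) reduces to the same equation for the subgroup $\Gamma_A$ which acts on $A$ only. The states of $A$ are therefore those of the restriction of $D$ to $\Gamma_A$, which splits into irreducible sectors. Our hypothesis on a subsystem is the following.
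\begin{quote}
(R) \textit{If one of its irreducible sectors contains a nonzero non-rotating state, then for every configuration $x$ that sector contains a non-rotating state with $\rho(x)\neq0$.}
\end{quote}
In the language of the WIQM, no arrangement of separated particles is a singular point of all non-rotating Weyl geometries. Individual states may have nodes.

We begin by finding which values a state can take at a given $x$. We drop the label $A$ and, for later use, consider the states with $\Psi(hx')=\kappa(h)\Psi(x')$ for all $x'$, where $\kappa$ is a continuous unitary character of $K$. Their values at $x$ form the space
\begin{equation}\label{eq:V}
 V_\kappa(x)=\{w\in W:\ D(g)w=\kappa(h)w\ \text{ whenever } gx=hx,\ g\in\Gamma,\ h\in K\}.
\end{equation}
Indeed, $gx=hx$ gives $D(g)\Psi(x)=\kappa(h)\Psi(x)$. Conversely, $K$ acts freely and properly on $M$, so that $M\to M/K$ is a principal bundle. By a local trivialization and a cutoff we obtain a smooth scalar function $\varphi$ with $\varphi(hx')=\kappa(h)\varphi(x')$ and $\varphi(x)=1$, which vanishes on the finitely many orbits $Kgx$ different from $Kx$. Then
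\begin{equation}\label{eq:average}
 \Psi(x')=\sum_{g\in\Gamma}\varphi(gx')\,D(g)^{-1}w
\end{equation}
obeys Eq.~(\ref{eq:sector}) and transforms by $\kappa$. If $w\in V_\kappa(x)$, each term with $gx\in Kx$ equals $w$ at $x'=x$, and the other terms vanish there. Hence $\Psi(x)$ is a positive multiple of $w$, which proves the claim. For non-rotating states $\kappa=1$, and we write $V(x)$.

Let us assume now the SSC and prove (R). Let $F$ be the number of particles of half-integer spin in the subsystem. The rigid full turn $\epsilon$ acts as $\prod_at_a$, so that $\Psi(\epsilon x)=(-1)^F\Psi(x)$. If $F$ is odd, there is no nonzero non-rotating state and nothing to prove. Let $F$ be even, and let $gx=hx$. By Eq.~(\ref{eq:g}),
\begin{equation}\label{eq:sym}
 hx_a=\epsilon^{e_a}x_{p^{-1}(a)}\qquad\text{for all }a .
\end{equation}
Going once around a cycle $C$ of $p$, of length $\ell_C$, we find $h^{\ell_C}x_a=\epsilon^{e_C}x_a$, where $e_C=\sum_{a\in C}e_a$. Since $x_a$ includes a frame, it can be canceled:
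\begin{equation}\label{eq:cycle}
 h^{\ell_C}=\epsilon^{e_C}.
\end{equation}
Conversely, if $h^j\in\{1,\epsilon\}$, then $h^j$ moves no position and so $p^j=1$. It follows that all cycles have the same length $\ell$, the least positive integer with $h^\ell\in\{1,\epsilon\}$. By Eq.~(\ref{eq:cycle}), all the $e_C$ have the same parity $e$. A cycle is a product of $\ell-1$ transpositions within one species, whose sign $\eta$ we denote by $\eta_C$. Thus
\begin{equation}\label{eq:chi}
 \chi(g)=\Big(\prod_C\eta_C\Big)^{\ell-1+e}.
\end{equation}
If $\ell$ is odd, then $\prod_C\eta_C=\prod_C\eta_C^{\ell}=(-1)^F=1$. If $\ell$ is even, then $h^{\ell/2}\notin\{1,\epsilon\}$, and Eq.~(\ref{eq:unique}) excludes $h^\ell=1$. Hence $e=1$ and the exponent in Eq.~(\ref{eq:chi}) is even. In both cases $\chi(g)=1$. We conclude that, under the SSC,
\begin{equation}\label{eq:full}
 V(x)=W\qquad\text{for every configuration $x$, if $F$ is even},
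\end{equation}
whatever the symmetry of $x$ and the mixture of species. This proves (R).

For the converse we use special configurations of $n\geq2$ identical particles. We choose $x_1$ with position off the $z$-axis and define the \emph{ring}
\begin{equation}\label{eq:ring}
 x_a=h\big(2\pi(a-1)/n\big)\,x_1,\qquad a=1,\dots,n .
\end{equation}
The rotation $h(2\pi/n)$ carries $x_a$ into $x_{a+1}$ for $a<n$, and $x_n$ into $\epsilon x_1$. Therefore
\begin{equation}\label{eq:c}
 h(2\pi/n)\,x=c\,x,\qquad c=t_n\,p_n,\qquad p_n^{-1}=(1\,2\cdots n)=\tau_{12}\tau_{23}\cdots\tau_{n-1,n}.
\end{equation}
For $n=2$ we have $c=t_2\tau_{12}$. This is an exchange accompanied by one full turn, the class of paths used in Ref.~\cite{sdm}.

Suppose that (R) holds for a pair of identical particles. The irreducible sectors of the pair are one-dimensional, with $D(\tau_{12})=\pm1$. Both kinds contain nonzero non-rotating states. To see this, take $u_1=u_2$. In Eq.~(\ref{eq:sym}) the motion $h$ then acts on positions as a translation, which cannot exchange two distinct points. So $h\in\{1,\epsilon\}$ and $g\in\{1,t_1t_2\}$, and Eq.~(\ref{eq:V}) imposes no condition. Hypothesis (R) now requires a nonzero value at the ring, which by Eqs.~(\ref{eq:V}) and (\ref{eq:c}) means $\eta D(\tau_{12})=1$. This holds in each irreducible sector of the pair, hence on all of $W$, and we obtain Eq.~(\ref{eq:SSC}).

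Any even ring can be used in place of the pair. Suppose that $V(x)=W$ at a ring with $n$ even. Then $D(c)=1$, so that $D(p_n)=\eta$ is a scalar. Since $p_n^{-1}\tau_{a,a+1}\,p_n=\tau_{a+1,a+2}$ for $a\le n-2$, all the $D(\tau_{a,a+1})$ equal one operator $T$, with $T^2=1$. Equation~(\ref{eq:c}) gives
\begin{equation}\label{eq:T}
 \eta=T^{\,n-1}=T .
\end{equation}
All transpositions within a species are conjugate, so Eq.~(\ref{eq:SSC}) holds for that species. We have proved our first result.

\medskip\noindent\textbf{Theorem 1.} \textit{For any finite system of framed particles, any sector $D$ and any choice of $K$, the following are equivalent:}

(a) \textit{the SSC holds;}

(b) \textit{every subsystem obeys} (R);

(c) \textit{every pair of identical particles obeys} (R);

(d) \textit{for each species with at least two members, there is a ring of an even number of them at which the non-rotating states take every value in $W$.}
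\medskip

The total number of particles may be even or odd. By Eq.~(\ref{eq:SSC}) all permutations act as scalars, so parastatistics are excluded. For spinor states, the linear independence of the monomials in Eq.~(\ref{eq:spinor}) turns Eq.~(\ref{eq:SSC}) into Pauli's rule
\begin{equation}
 \psi^{\dots\mu_b\dots\mu_a\dots}(\dots\bm r_b\dots\bm r_a\dots)=(-1)^{2s}\,\psi^{\dots\mu_a\dots\mu_b\dots}(\dots\bm r_a\dots\bm r_b\dots).
\end{equation}

Condition (d) remains equivalent to the SSC if only spinor states are admitted.\footnote{Conditions (b) and (c) refer instead to all wave functions of the frames. Non-rotating spinor states have further common zeros, unrelated to statistics. For instance, two parallel spins directed along the line joining the particles carry angular momentum around that line, even if the particles are distinguishable.} We need only exhibit suitable spinor states when the SSC holds. Define
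\begin{equation}\label{eq:pf}
 f_{ab}=\phi(|\bm r_a-\bm r_b|)\;\overline{\xi_a^{T}\,i\sigma_y\,\bm\sigma\!\cdot\!(\bm r_a-\bm r_b)\,\xi_b},\qquad \Psi=(\Pf f)^{2s}\,w ,
\end{equation}
where $\Pf$ is the Pfaffian, $\phi$ is smooth, and $w\in W$ (for $s=0$, take $\Psi=w$). The three matrices $i\sigma_y\bm\sigma$ are symmetric, so that $f_{ab}=-f_{ba}$. The identities $v^T\sigma_yv=\sigma_y$ and $\bm\sigma\cdot R(v)\bm r=v(\bm\sigma\cdot\bm r)v^{-1}$ show that $f_{ab}$ is invariant under $G$. The Pfaffian is linear in each $\bar\xi_a$ and odd under exchange. Hence $\Psi$ is a non-rotating spinor state obeying the SSC. Take a ring with all $\beta_a=0$, and let $\phi$ equal one at its diameter and vanish at its other interparticle distances. Only the pairing of opposite vertices contributes to $\Pf f$. For these pairs $|f_{ab}|=|\bm r_a-\bm r_b|\ne0$, so $\Psi$ is a nonzero multiple of $w$ at the ring, as required.

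Although (R) concerns single configurations, it is not an artifact of our choice of smooth functions. Take $K=G$, and add to the kinetic energy any smooth real potential invariant under $G$ and $\Gamma$. On non-rotating states the Hamiltonian $H$ is an elliptic operator on the manifold $M/G$. Consider a self-adjoint realization with a complete set of eigenfunctions $\Psi_j$, as for a confining interaction. The $\Psi_j$ are smooth, so $\Psi_j(x)\in V(x)$. The state (\ref{eq:average}) can be chosen with compact support on $M/G$, and then belongs to the domain of every power of $H$. Its eigenfunction expansion converges in the corresponding graph norms, hence pointwise by the interior elliptic and Sobolev estimates. The vectors $\Psi_j(x)$ therefore span $V(x)$. Thus (R) says that the non-rotating \emph{stationary} states of a sector have no common node, whatever the interaction in this class.

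\section{The angular-momentum gap and the space of shapes}\label{sec:gap}
We now weaken the requirement of zero angular momentum. Consider an even number $n$ of identical particles in an irreducible sector. A state with $J_z=\hbar k$ obeys $\Psi(h(\theta)x)=e^{ik\theta}\Psi(x)$, and $k$ is an integer because $\eta^n=1$. We apply Eq.~(\ref{eq:V}) with $K=\{h(\theta)\}$. At a ring, the solutions of $gx=hx$ are $h=h(2\pi j/n)$ and $g=c^j$ with integer $j$. Hence the values at the ring of the states with $J_z=\hbar k$ form exactly the eigenspace
\begin{equation}\label{eq:eigen}
 \{w\in W:\ D(c)\,w=e^{2\pi ik/n}w\}.
\end{equation}
Let $k_*$ be the least integer such that the values of the states with $|k|\le k_*$ span $W$. Since $D(c)^n=1$, the eigenvalues of $D(c)$ can be written as $e^{2\pi ik/n}$ with $-n/2<k\le n/2$, and $k_*$ is the largest $|k|$ that occurs.

Let $\lambda$ be the Young diagram of the representation $p\mapsto\chi(p)D(p)$ of the permutation group $S_n$. It is the diagram of $D$ for integer spin and the transposed diagram for half-integer spin, so the SSC reads $\lambda=(n)$. Because $p_n$ is an odd permutation, $D(c)=\eta D(p_n)=\chi(p_n)D(p_n)$ is the matrix of an $n$-cycle in the representation $\lambda$. It has the eigenvalue $-1$ exactly when the $n$-cycle has a nonzero fixed vector in the transposed representation.

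We use a theorem conjectured by Sundaram and proved by Swanson~\cite{swanson}, which for even $n$ reads: \emph{an $n$-cycle has a nonzero fixed vector in every irreducible representation of $S_n$, except $(n-1,1)$ and $(1^n)$.} Transposing, we see that $D(c)$ has the eigenvalue $-1$, and $k_*=n/2$, unless $\lambda=(2,1^{n-2})$ or $\lambda=(n)$. The representation $(n-1,1)$ is the permutation action on $\mathbb C^n$ with the constant vector removed, so the eigenvalues of the cycle in it are all the $n$th roots of unity other than $1$. In its transpose $(2,1^{n-2})$ they are therefore all the $n$th roots of unity other than $-1$. This gives our second result.

\medskip\noindent\textbf{Theorem 2.} \textit{For an even number $n$ of identical particles of any spin,}
\begin{equation}\label{eq:gap}
 k_*=\begin{cases}0&\text{if }\lambda=(n),\text{ i.e., if the SSC holds},\\
 n/2-1&\text{if }\lambda=(2,1^{n-2})\text{ and }n\ge4,\\
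 n/2&\text{for every other }\lambda .\end{cases}
\end{equation}

Thus the SSC follows if, for a single even $n$, the states with $|J_z|<(n/2-1)\hbar$ realize all amplitudes at a ring. If the particles are known to be bosons or fermions, as in Ref.~\cite{sdm}, still less is needed: \emph{one} state with $|J_z|<n\hbar/2$ and $\rho\neq0$ at \emph{one} ring implies the SSC. Equation~(\ref{eq:gap}) shows that neither bound can be raised.

We turn to the topological meaning of Theorem 1. Leinaas and Myrheim removed the particle labels from the configuration space~\cite{leinaas}. Let us remove the absolute position and orientation too. For $N\ge2$ identical particles we obtain the space of shapes
\begin{equation}
 \Sigma_N=Y/\Gamma,\qquad Y=M/G .
\end{equation}
Collisions remain excluded. Symmetric shapes are retained, since they are ordinary arrangements of separated particles. Every orbit of $G$ contains exactly one point with $x_1=1$. Hence $M\cong G\times Y$, and $Y$ is a simply connected manifold. Armstrong's theorem~\cite{armstrong} gives in this case $\pi_1(Y/\Gamma)=\Gamma/\Gamma_0$, where $\Gamma_0$ is the normal subgroup generated by the elements of the finite group $\Gamma$ that fix some point of $Y$. These elements are the $g$ for which $gx=hx$ has a solution with $x\in M$ and $h\in G$.

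By Eq.~(\ref{eq:c}) with $n=N$, we have $c\in\Gamma_0$, so that $p_N=t_N$ in the quotient. Then $p_N$ commutes with every $t_a$. But conjugation by $p_N$ permutes the $t_a$ cyclically, so they all equal one element $t$, which is consequently central. Now $p_N=t$ is central, and the reasoning that led to Eq.~(\ref{eq:T}) shows that all transpositions equal one element $\tau$, with
\begin{equation}
 t=\tau^{N-1},\qquad \tau^2=1 .
\end{equation}
It remains to show that $\tau\neq1$. For even $N$, the calculation following Eq.~(\ref{eq:chi}) shows that the character $\chi$ with $\eta=-1$ is trivial on $\Gamma_0$, while $\chi(\tau)=-1$. For odd $N$, the common cycle length $\ell$ divides $N$ and is odd, so the sign of the permutation $p$ is trivial on $\Gamma_0$ and serves the same purpose. We have obtained our third result.

\medskip\noindent\textbf{Theorem 3.} \textit{For every $N\geq2$, $\pi_1(\Sigma_N)=\mathbb Z_2$, generated by the exchange of two particles. The $2\pi$ rotation of one frame is homotopic to the exchange if $N$ is even, and contractible if $N$ is odd.}
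\medskip

For even $N$, quantization by the irreducible representations of $\pi_1(\Sigma_N)$ therefore yields two theories only: bosons of integer spin and fermions of half-integer spin. For odd $N$ it allows integer spin with either statistics. The shape of the whole system is then insufficient, and this is why (R) is applied to subsystems.

We finally note which properties of space were used. The proofs of the three theorems need only that $G$ acts by left multiplication, that $\epsilon=h(2\pi)$ is central, that Eq.~(\ref{eq:unique}) holds in $K$ (in $G$, for Theorem 3), and that $M$ is simply connected and contains the rings and the pairs with equal frames. For the relativistic top, whose configuration is an event with a Lorentz frame~\cite{sdm17}, we take $G=\mathbb R^4\rtimes\mathrm{SL}(2,\mathbb C)$ and let $M$ consist of the configurations with mutually spacelike events. Equation~(\ref{eq:unique}) holds, because $v^2=1$ implies $v=\pm1$ in $\mathrm{SL}(2,\mathbb C)$ as well. Scaling all time coordinates to zero deforms $M$ into the set of equal-time configurations, which is simply connected. Theorems 1--3 thus hold unchanged, as kinematical statements in which no wave equation is imposed.

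In $d\ge4$ space dimensions we take $G=\mathbb R^d\rtimes\mathrm{Spin}(d)$, with $\eta=1$ for tensors and $\eta=-1$ for spinors. The rotations $h_{12}(\theta)$ in one plane form a circle group $K$, in which Eq.~(\ref{eq:unique}) holds. Theorem 1 in its axial form and Theorem 2 therefore hold in every $d\ge3$. With $K=G$ and $d\geq4$, hypothesis (R) still implies the SSC, but is strictly stronger. In fact $h=h_{12}(\pi)h_{34}(\pi)$ has $h^2=1$, so that a pair $x=(x_1,hx_1)$ obeys $hx=\tau_{12}x$, and (R) forces $D(\tau_{12})=1$. Among the dimensions $d\ge3$, the fully isotropic form of (R) admits fermions only for $d=3$.

\section{Conclusions}\label{sec:concl}
In conclusion, the particle frames of Ref.~\cite{sdm} do lead to the SSC, although not through their sense of rotation. A frame prevents a nontrivial rigid motion from leaving any particle unchanged, and in three dimensions two equal half turns always make a full turn. These two facts make Pauli's assignment the only one for which zero angular momentum, when allowed, excludes no configuration. Every other statistics, parastatistics included, needs an angular momentum proportional to the number of particles in order to realize all the amplitudes of an even ring.

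Hypothesis (R) is an addition to nonrelativistic quantum mechanics. We have not derived it from the Schr\"odinger equation or from the WIQM, and the counterexample of Sec.~\ref{sec:SSC} shows that no such derivation exists. By Theorem 1, any other addition which yields the SSC for framed particles must imply (R). Braid statistics in two dimensions lies outside the present treatment.

\end{document}
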